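\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pp}{\mathfrak{p}}

\title{Torsion growth in abelian coverings, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homology torsion, Alexander polynomial, Mahler measure}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Raimbault and Le that
homology torsion grows, in cyclic coverings and in suitable sequences of
abelian coverings, at the rate given by the Mahler measure of the first
nonzero Alexander polynomial. A single statement, which removes one variable
from a module of Laurent polynomials, yields both cases.
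\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite connected CW-complex whose fundamental group is given with
a surjection onto $G=\Z^m$, and let $\widehat X$ be the corresponding covering.
Each subgroup $H\subset G$ of finite index determines a finite covering
$X_H=H\backslash\widehat X$. We are interested in the order of
$H_i(X_H)_{\tors}$ when $X_H$ approaches $\widehat X$, in the sense that
\[
\alpha(H)=\min\{\|v\|_\infty:\ v\in H,\ v\ne0\}
\]
goes to infinity. The answer involves the first nonzero Alexander polynomial
$\Delta(H_i(\widehat X))$ of the $\Z[G]$-module $H_i(\widehat X)$, through its
logarithmic Mahler measure $\mm$.

The question goes back to Gordon \cite{Gordon}, who considered cyclic coverings
of knots. In that case exponential growth was obtained by Riley \cite{Riley}
and by Gonz\'alez-Acu\~na and Short \cite{GS}. The order of the homology is
then a product of values of the Alexander polynomial at roots of unity, and a
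diophantine estimate prevents these values from being too small. Silver and
Williams \cite{SW} treated links with nonzero Alexander polynomial, using the
results on periodic points of algebraic $\Z^m$-actions in \cite{LSW,Schmidt}.
They conjectured that for an arbitrary link the rate of growth is the Mahler
measure of the first Alexander polynomial which does not vanish. Raimbault
\cite{Raimbault} and, independently, Le \cite{Le} established the next two
results.

\begin{theo}\label{links}
Let $X$ be the exterior of an $m$-component link $L\subset\mathbb S^3$, let
$G=H_1(X)$, and let $\Delta(L)$ be the first nonzero Alexander polynomial of
$L$. Then
\[
\limsup_{\alpha(H)\to\infty}\frac{\log|H_1(X_H)_{\tors}|}{[G:H]}
\ge \mm(\Delta(L)).
\]
\end{theo}

\begin{theo}\label{cyclic}
Let $X$ be a compact connected manifold, possibly with boundary, with a
surjection $\pi_1(X)\to\Z$. Then, in every degree $i$,
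\[
\lim_{N\to\infty}\frac{\log|H_i(X_{N\Z})_{\tors}|}{N}
=\mm\bigl(\Delta(H_i(\widehat X))\bigr).
\]
\end{theo}

Both are special cases of the main theorem of \cite{Raimbault}, which is
Theorem~\ref{main} below. The purpose of this note is to give a simpler proof
of that theorem.

In \cite{Raimbault} the cyclic case is proved by comparing Reidemeister torsion
with $\ell^2$-torsion. This requires finite free resolutions, approximation of
Fuglede--Kadison determinants, and the regulator estimates of Bergeron and
Venkatesh \cite{BV}. For $m>1$ all the variables are specialised to powers of a
single one, and the specialisation is controlled by Lawton's limit theorem
\cite{Lawton} and by a theorem of Bombieri and Zannier on common factors of
lacunary polynomials (see \cite{Schinzel}). Le's construction of converging
sequences rests on the same two theorems. He has a second argument, which
reduces the problem to the dynamical result \cite[Theorem 21.1]{Schmidt} by
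means of pseudo-isomorphisms and the structure of torsion points on
subvarieties of tori.

None of these tools is needed here. The point is that the order of the torsion
subgroup of a finitely generated abelian group is its first nonzero Alexander
polynomial in zero variables. Seen in this way, the cyclic theorem is the case
$m=1$ of the formula
\begin{equation}\label{idea}
\lim_{N\to\infty}\frac1N\,\mm\bigl(\Delta(M/(t_m^N-1)M)\bigr)=\mm(\Delta(M)),
\end{equation}
where $M$ is a finitely generated module over the Laurent polynomials in
$t_1,\dots,t_m$, and the quotient on the left is regarded as a module over
those in $t_1,\dots,t_{m-1}$. We prove \eqref{idea} for all $m$ at once, with
the snake lemma and a resultant. Applying it $m$ times gives the theorem.

The one diophantine fact we use is Gelfond's estimate $\log|a^N-1|=o(N)$ for
algebraic $a$ on the unit circle, on which the earlier proofs also depend. They
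quote it from transcendence theory; we include a direct proof. We do not
reprove two further results which go beyond the theorem of \cite{Raimbault}:
Le's reverse inequality in Theorem~\ref{links}, and the convergence along the
subgroups $N\Z^m$ which follows from combining \cite{Le} with the work of
Dimitrov \cite{Dimitrov}.

\subsection*{Sources and outline}
Several ingredients come from earlier work. Prime filtrations, and diagonal
subgroups whose sides have very different sizes, are used for torsion modules
in \cite{LSW} and \cite[Section 21]{Schmidt}. The reduction to modules and the
separation of torsion from torsion-free modules occur in both \cite{Raimbault}
and \cite{Le}. Dividing $t^N-1$ by $t^e-1$ to avoid the zeroes of $\Delta$ is a
device from the proof of Iwasawa's class number formula
\cite[Section 13.3]{Washington}, and Lemma~\ref{resultant} is a Herbrand
quotient computation of a standard kind (compare
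\cite[Appendix A]{Fulton}). Our contribution is the inductive statement
\eqref{idea} and the observation that these means suffice to prove it.

Section~\ref{review} collects the properties of the Mahler measure and of
Alexander polynomials that we need. Section~\ref{approximation} deals with
Riemann sums in one variable, and Section~\ref{proofs} contains the proofs of
\eqref{idea} and of the theorems. Gelfond's estimate is proved in the appendix.

\section{Review of classical invariants}\label{review}

We write $R_k=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$, with $R_0=\Z$, and identify
$\Z[G]$ with $R_m$. These rings are Noetherian and factorial.

\subsection{Mahler measure}

For a nonzero complex Laurent polynomial $P$ in $k$ variables, $\mm(P)$ is the
mean of $\log|P|$ over the unit torus; for $k=0$ it is $\log|P|$. We have
$\mm(PQ)=\mm(P)+\mm(Q)$. Jensen's formula shows that $\mm(t-a)=0$ when $|a|=1$,
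and that $\mm(P)\ge0$ when $P$ has integer coefficients. If $P$ is a polynomial
of degree at most $D$ in each variable and $\|P\|$ is the sum of the absolute
values of its coefficients, Mahler's inequality \cite{Mahler} reads
\begin{equation}\label{mahler}
0\le\log\|P\|-\mm(P)\le kD\log2 .
\end{equation}
The following lemma and the idea of its proof are due to Boyd \cite{Boyd}.

\begin{lem}\label{continuity}
The function $\mm$ is continuous on the set of nonzero complex polynomials of
degree at most $D$ in each of $k$ variables.
\end{lem}

\begin{proof}
The product of the $P(\omega_1t_1,\dots,\omega_kt_k)$ over all $k$-tuples of
$n$th roots of unity has the form $P_n(t_1^n,\dots,t_k^n)$, where $P_n$ has
degree at most $Dn^{k-1}$ in each variable and $\mm(P_n)=n^k\mm(P)$. By
\eqref{mahler} the continuous function $P\mapsto n^{-k}\log\|P_n\|$ differs
from $\mm$ by at most $(kD\log2)/n$. So $\mm$ is a uniform limit of continuous
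functions.
\end{proof}

\subsection{Alexander polynomials}

Let $A$ be one of the rings $R_k$ and $M$ a finitely generated $A$-module. If
$M$ is presented by a matrix of rank $r$, its first nonzero Alexander
polynomial $\Delta_A(M)$ is the greatest common divisor of the $r\times r$
minors. It is defined up to a unit of $A$, and equalities involving it are
understood in that sense.

For a prime element $p$ of $A$, let $\ell_p(M)$ be the length of
$M_{\tors}\otimes_AA_{(p)}$ over the discrete valuation ring $A_{(p)}$. Putting
the matrix in Smith normal form over each $A_{(p)}$ shows that
$\Delta_A(M)=\prod_pp^{\ell_p(M)}$, the primes being taken up to units. We set
\[
\mu_A(M)=\mm(\Delta_A(M))=\sum_p\ell_p(M)\,\mm(p).
\]
This number depends only on $M_{\tors}$, and $\mu_\Z(M)=\log|M_{\tors}|$.

\begin{lem}\label{additive}
If $0\to M'\to M\to M''\to0$ is an exact sequence of finitely generated
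$A$-modules, then
\[
\mu_A(M')\le\mu_A(M)\le\mu_A(M')+\mu_A(M'').
\]
If $M'$ is a torsion module, then $\Delta_A(M)=\Delta_A(M')\Delta_A(M'')$.
\end{lem}

\begin{proof}
The sequence $0\to M'_{\tors}\to M_{\tors}\to M''_{\tors}$ is exact, and its
last map is onto when $M'$ is torsion. Now use the additivity of length and
the inequality $\mm(p)\ge0$.
\end{proof}

\section{Approximation for the Mahler measure}\label{approximation}

From now on $m\ge1$, and we put
\[
S=R_{m-1},\qquad t=t_m,\qquad R=R_m=S[t^{\pm1}].
\]
For $f\in R$ and $z\in\C^\times$, we denote by $f(z)$ the complex Laurent
polynomial in $t_1,\dots,t_{m-1}$ obtained by setting $t=z$. The equation
$f(z)=0$ means that $z$ is a root of all the coefficients of $f$, viewed as
elements of $\Z[t^{\pm1}]$. If $f\ne0$ it therefore has finitely many
solutions, all algebraic.

Here is Gelfond's estimate \cite{Gelfond}; see Appendix~\ref{appendix} for a
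proof.

\begin{lem}\label{gelfond}
If $a$ is algebraic and $|a|=1$, then $\log|a^N-1|=o(N)$ as $N\to\infty$
through the integers with $a^N\ne1$.
\end{lem}

\begin{prop}\label{riemann}
Let $f\in R$ be nonzero, and let $d\ge1$ be such that every root of unity
$\zeta$ with $f(\zeta)=0$ satisfies $\zeta^d=1$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{\zeta^N=1,\ \zeta^d\ne1}\mm(f(\zeta))=\mm(f).
\]
\end{prop}

\begin{proof}
Over $\C$ write $f=g\prod_j(t-a_j)$, where $|a_j|=1$ and $g(z)\ne0$ for all $z$
on the unit circle. The $a_j$ are algebraic. Both sides of the formula are
additive, so we can treat each factor separately.

By Lemma~\ref{continuity} the function $z\mapsto\mm(g(z))$ is continuous on the
circle, and by Fubini's theorem its mean is $\mm(g)$. Its Riemann sums
converge to $\mm(g)$, and omitting at most $d$ terms does not change the limit.

For a factor $t-a$ we must show that the sum is $o(N)$. It differs by a bounded
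amount from the logarithm of
\[
\prod_{\zeta^N=1,\ \zeta\ne a}|\zeta-a|=
\begin{cases}N&\text{if }a^N=1,\\ |a^N-1|&\text{otherwise,}\end{cases}
\]
so Lemma~\ref{gelfond} finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We keep the notation $X$, $\widehat X$, $X_H$ of the introduction. The
following is \cite[Theorem 3.1]{Raimbault}.

\begin{theo}\label{main}
There are subgroups $G_N\subset G$ of finite index, with
$\alpha(G_N)\to\infty$, such that in every degree $i$
\[
\lim_{N\to\infty}\frac{\log|H_i(X_{G_N})_{\tors}|}{[G:G_N]}
=\mm\bigl(\Delta_R(H_i(\widehat X))\bigr).
\]
If $m=1$, this holds for the full sequence $G_N=N\Z$.
\end{theo}

A compact manifold has the homotopy type of a finite complex, so
Theorems~\ref{links} and~\ref{cyclic} follow. (If $\Delta(L)$ is defined by
means of the homology of $\widehat X$ relative to a fibre, nothing changes:
that module contains $H_1(\widehat X)$ with torsion-free quotient.)

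\subsection{Removing one variable}

For a finitely generated $R$-module $M$ and $\nu\in R$, put
\[
M_N=M/(t^N-1)M,\qquad M[\nu]=\{x\in M:\ \nu x=0\}.
\]
The ring $R/(t^N-1)$ is free of rank $N$ over $S$, so $M_N$ and $M[t^N-1]$ are
finitely generated $S$-modules. We now prove \eqref{idea}.

\begin{prop}\label{step}
For every finitely generated $R$-module $M$,
\[
\lim_{N\to\infty}\frac{\mu_S(M_N)}{N}=\mu_R(M).
\]
\end{prop}

The error terms will be controlled by the following remark.

\begin{lem}\label{bounded}
For every finitely generated $R$-module $Q$, the sequence $\mu_S(Q[t^N-1])$ is
bounded.
\end{lem}

\begin{proof}
The submodules $Q[t^{k!}-1]$ increase with $k$. Since $Q$ is Noetherian, one of
them contains every $Q[t^N-1]$. Apply Lemma~\ref{additive}.
\end{proof}

\subsubsection*{Torsion-free modules}

Let $F$ be finitely generated and torsion-free, and embed it in a free
$R$-module $L$ of finite rank. The snake lemma for multiplication by $t^N-1$
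gives an exact sequence
\[
0\to(L/F)[t^N-1]\to F_N\to L_N .
\]
As $L_N$ is free over $S$, the first two modules have the same $S$-torsion.
Hence, by Lemma~\ref{bounded},
\begin{equation}\label{free}
\mu_S(F_N)=O(1).
\end{equation}

\subsubsection*{Torsion modules}

Let $\nu\in\Z[t]$ be a monic divisor of $t^N-1$. The $S$-module $R/\nu R$ is
free, and $t$ acts on it by the companion matrix of $\nu$. So multiplication by
$f\in R$ has determinant $\prod_{\nu(\zeta)=0}f(\zeta)$. In particular this
product lies in $S$, and it is a unit when $f$ is one.

\begin{lem}\label{resultant}
Let $T$ be a finitely generated torsion $R$-module and $f=\Delta_R(T)$. Suppose
that $f(\zeta)\ne0$ for every root $\zeta$ of $\nu$. Then $T/\nu T$ and
$T[\nu]$ are torsion $S$-modules, and
\[
\Delta_S(T/\nu T)=\Delta_S(T[\nu])\prod_{\nu(\zeta)=0}f(\zeta).
\]
\end{lem}

\begin{proof}
An exact sequence $0\to T'\to T\to T''\to0$ gives an exact sequence
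\[
0\to T'[\nu]\to T[\nu]\to T''[\nu]\to T'/\nu T'\to T/\nu T\to T''/\nu T''\to0 .
\]
By Lemma~\ref{additive}, the hypothesis for $T$ implies the hypothesis for $T'$
and $T''$, and the conclusion for $T'$ and $T''$ implies the conclusion for
$T$. Now $T$ has a finite filtration with quotients $R/\pp$, where the $\pp$
are nonzero prime ideals. We may therefore assume that $T=R/\pp$.

Suppose that $\pp$ is principal, so that $\pp=fR$. Then $T/\nu T$ is the
cokernel of multiplication by $f$ on $R/\nu R$. This map has nonzero
determinant $\prod f(\zeta)$, so $T/\nu T$ is torsion and
$\Delta_S(T/\nu T)=\prod f(\zeta)$. The map is also injective. Hence
$\nu x=fy$ in $R$ forces $y\in\nu R$ and then $x\in fR$; that is, $T[\nu]=0$.

Suppose that $\pp$ is not principal. It contains an irreducible element and a
second element coprime to it, so $f=1$. By Gauss's lemma these two elements
generate the unit ideal of $\operatorname{Frac}(S)[t^{\pm1}]$. Clearing
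denominators, we see that $\pp$ contains a nonzero element of $S$, and hence a
prime element $p$ of $S$. Thus $p$ kills $T[\nu]$ and $T/\nu T$, and we need
only check that $\ell_p$ takes the same value on both. Let $K$ be the fraction
field of $S/pS$. Since $\pp\ne pR$, the module $T\otimes_SS_{(p)}$ is the
quotient of $K[t^{\pm1}]$ by a nonzero ideal, so it has finite dimension over
$K$. The kernel and cokernel of $\nu$ on this vector space have the same
dimension, and these dimensions are $\ell_p(T[\nu])$ and $\ell_p(T/\nu T)$.
\end{proof}

Now let $T$ be any finitely generated torsion $R$-module. Put $f=\Delta_R(T)$
and choose $d$ as in Proposition~\ref{riemann}. For each divisor $e$ of $d$ put
\[
U^e=(t^e-1)T,\qquad f_e=\Delta_R(U^e).
\]
Lemma~\ref{additive} gives $f=f_e\,\Delta_R(T_e)$. Every prime factor of
$\Delta_R(T_e)$ divides $t^e-1$ and so has measure zero. Thus $f_e$ divides
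$f$, and $\mm(f_e)=\mm(f)$.

Given $N$, take $e=\gcd(N,d)$ and $\nu=(t^N-1)/(t^e-1)$. The roots of $\nu$ are
the $\zeta$ with $\zeta^N=1$ and $\zeta^d\ne1$, so Lemma~\ref{resultant}
applies to $U^e$. Since $\nu U^e=(t^N-1)T$, the sequence
\[
0\to U^e/\nu U^e\to T_N\to T_e\to0
\]
is exact, and Lemmas~\ref{additive} and~\ref{resultant} yield
\[
\mu_S(T_N)=\sum_{\zeta^N=1,\ \zeta^d\ne1}\mm(f_e(\zeta))
+\mu_S(U^e[\nu])+\mu_S(T_e).
\]
The second term is bounded by Lemma~\ref{bounded}, because
$U^e[\nu]\subset T[t^N-1]$. The third takes finitely many values. Applying
Proposition~\ref{riemann} to each of the finitely many $f_e$, we obtain
\begin{equation}\label{torsion}
\lim_{N\to\infty}\frac{\mu_S(T_N)}N=\mm(f)=\mu_R(T).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{step}]
Let $T=M_{\tors}$ and $F=M/T$. Multiplication by $t^N-1$ is injective on $F$,
so $0\to T_N\to M_N\to F_N\to0$ is exact. By Lemma~\ref{additive} and
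\eqref{free} we have $\mu_S(M_N)=\mu_S(T_N)+O(1)$. Since $\mu_R(M)=\mu_R(T)$,
the proposition follows from \eqref{torsion}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $i$ and let $M=C_i(\widehat X)/\partial C_{i+1}(\widehat X)$, where $C_*$
denotes cellular chains. For $H\subset G$ of finite index, the module
$M_H=M\otimes_R\Z[G/H]$ equals $C_i(X_H)/\partial C_{i+1}(X_H)$. In the exact
sequences
\[
0\to H_i(\widehat X)\to M\to C_{i-1}(\widehat X),\qquad
0\to H_i(X_H)\to M_H\to C_{i-1}(X_H)
\]
the last terms are free, over $R$ and over $\Z$ respectively. Therefore
$\mu_R(M)=\mu_R(H_i(\widehat X))$ and $\mu_\Z(M_H)=\log|H_i(X_H)_{\tors}|$.

Take $H=N_1\Z\times\dots\times N_m\Z$, and for $0\le k\le m$ put
\[
u_k=\frac{1}{N_{k+1}\cdots N_m}\;
\mu_{R_k}\Bigl(M\big/\bigl(t_{k+1}^{N_{k+1}}-1,\dots,t_m^{N_m}-1\bigr)M\Bigr).
\]
The module in this formula is finitely generated over $R_k$. Applied to it,
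Proposition~\ref{step} says that $u_{k-1}\to u_k$ when $N_k\to\infty$ with
$N_{k+1},\dots,N_m$ fixed. The two extreme terms are
\[
u_0=\frac{\log|H_i(X_H)_{\tors}|}{[G:H]},\qquad
u_m=\mm\bigl(\Delta_R(H_i(\widehat X))\bigr).
\]
For $m=1$ this is the theorem. In general, given $N$, choose
$N_m,N_{m-1},\dots,N_1$ in this order, taking $N_k\ge N$ so large that
$|u_{k-1}-u_k|\le1/N$ in each of the finitely many degrees $i\le\dim X$. Let
$G_N$ be the resulting subgroup. Then $\alpha(G_N)\ge N$ and
$|u_0-u_m|\le m/N$.
\end{proof}

\subsubsection*{Remarks}
The integers $N_k$ are only required to be large enough. If we take them to be
distinct primes, the groups $G/G_N$ are cyclic, as they are in
\cite{Raimbault}. If we take them to be powers of a fixed prime, increasing
with $N$, the coverings form a tower. Moreover, the proof applies to any
bounded complex of finitely generated free $\Z[G]$-modules. It therefore also
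covers homology twisted by a representation $\pi_1(X)\to GL_n(\Z)$.

\appendix

\section{Gelfond's estimate}\label{appendix}

We prove Lemma~\ref{gelfond} by a crude version of Laurent's method of
interpolation determinants, with Nesterenko's zero estimate; see \cite{LMN},
where far sharper bounds are obtained.

If $a$ is a root of unity then $a^N-1$ takes finitely many values, so assume
that it is not. We claim that
\begin{equation}\label{claim}
|a-\zeta|>2^{-N^{4/5}}
\end{equation}
for every root of unity $\zeta$ of sufficiently large exact order $N$. This
implies the lemma. Indeed, it gives $\kappa>0$ such that
$|a-\zeta|\ge\kappa\,2^{-N^{4/5}}$ for all $N$ and all $\zeta$ with
$\zeta^N=1$, and the $N$th root of unity nearest to $a$ satisfies
$|a-\zeta|\le|a^N-1|\le2$.

Suppose that \eqref{claim} fails for $\zeta=\exp(2\pi\mathrm ib/N)$, where $N$
is large, $0<b<N$ and $\gcd(b,N)=1$. Let $q$ be the largest even integer with
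$q^5\le N$ and put $n=q^4$, so that $|a-\zeta|\le2^{-n}$. Put
$B=\exp(Cq^3\log q)$, where $C$ is a sufficiently large constant. Here and
below, constants depend only on $a$. Consider the matrix $E$ with entries
\[
(rN+sb)^k\,a^{ls}.
\]
Its rows are indexed by $0\le r<q^2$, $0\le s<2q^2$, and its $n$ columns by
$0\le k<q^3$, $0\le l<q$.

\subsubsection*{The matrix has rank $n$}
A linear relation between the columns gives a nonempty set
$\Lambda\subset\{0,\dots,q-1\}$ and nonzero polynomials $P_l$, $l\in\Lambda$,
of degree less than $q^3$, such that $\sum_lP_l(rN+sb)a^{ls}=0$ for every row
$(r,s)$. Let
\[
W(x)=\det\bigl(P_l(x+jb)\,a^{lj}\bigr)_{0\le j<|\Lambda|,\ l\in\Lambda}.
\]
This polynomial has degree less than $n$. It is nonzero, because its leading
coefficient is the product of those of the $P_l$ and the Vandermonde
determinant of the distinct numbers $a^l$. But if $x=rN+sb$ with
$0\le r,s<q^2$, the relations for the rows $(r,s+j)$ show that the matrix
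defining $W(x)$ kills the vector $(a^{ls})_l$. These $n$ zeroes of $W$ are
distinct, since $\gcd(b,N)=1$ and $q^2\le N$. This is impossible, so $E$ has a
nonzero $n\times n$ minor $\delta$.

\subsubsection*{Lower bound}
Choose an integer $c\ge1$ such that $ca$ is an algebraic integer. The entries
of $c^{2q^3}E$ are algebraic integers of $\mathbb Q(a)$, all of whose
conjugates have absolute value at most $B$. Thus $c^{2nq^3}\delta$ is a nonzero
algebraic integer whose conjugates are bounded by $n!\,B^n$. Its norm has
absolute value at least one, whence
\begin{equation}\label{lower}
\log|\delta|\ge-O(nq^3\log q).
\end{equation}

\subsubsection*{Upper bound}
The entire functions $\varphi_{k,l}(z)=(Nz)^k\exp(2\pi\mathrm ilz)$ are bounded
by $B$ on the disc $|z|\le6q^2$. The points $z_{r,s}=r+sb/N$ lie in $[0,3q^2]$,
and $\varphi_{k,l}(z_{r,s})=(rN+sb)^k\zeta^{ls}$. This differs from the
corresponding entry of $E$ by at most $Bls\,|a-\zeta|\le B2^{-n/2}$.

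Let $E'$ be the matrix of values at the $z_{r,s}$ of the Taylor polynomials at
$0$, of degree less than $n/2$, of the $\varphi_{k,l}$. It has rank at most
$n/2$. By Cauchy's inequalities the term of degree $j$ in each Taylor series is
at most $B2^{-j}$ in absolute value at $z_{r,s}$. So the entries of $E'$ are
bounded by $2B$, and those of $E-E'$ by $3B2^{-n/2}$. Expand $\delta$ by
multilinearity in the columns, using $E=E'+(E-E')$. Each nonzero term has at
least $n/2$ columns from $E-E'$, and so
\[
|\delta|\le2^n\,n!\,(3B)^n\,2^{-n^2/4}.
\]
Together with \eqref{lower} this gives $q^4=n=O(q^3\log q)$, which is false for
large $N$. This proves \eqref{claim}. \qed

\end{document}
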